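\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\exa}{\mathrm{EXA}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{The Cost of Non-Adaptivity in Graphic Matroid Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-adaptive algorithm for a matroid prophet inequality fixes its thresholds in advance, and then accepts every feasible item that meets its threshold. For graphic matroids, the optimal competitive ratio was known to lie between $3$ and $8$. For simple graphs it was known to lie between $2$ and $3+2\sqrt2\approx5.828$, and it was open whether non-adaptivity has any cost.

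We show that for both classes the optimal ratio lies between $5.722$ and $5.819$. Against the ex-ante relaxation we determine it exactly: for both classes it is the value $\rho^*\in(5.810,5.819)$ of an explicit one-dimensional variational problem, and it is attained by deterministic thresholds that do not depend on the arrival order. Against the prophet, we also determine the exact ratio for simple graphs whose edges are nonzero with small probability.
\end{abstract}

\section{Introduction}

In a matroid prophet inequality, items with independent random values arrive one at a time. An online algorithm selects an independent set, and is compared with a prophet who sees all values in advance. Kleinberg and Weinberg~\cite{KW} showed that the single-choice ratio of $2$~\cite{KS,SC} is achievable for every matroid. Their thresholds react to the items already accepted.

Chawla, Goldner, Karlin and Miller~\cite{CGKM} asked what is possible when the thresholds are fixed beforehand, as posted prices are. No constant ratio is possible for all matroids~\cite{FSZ}, but they obtained the ratio $32$ for graphic matroids. Pashkovich and Sayutina~\cite{PS} obtained $16$ for simple graphs. Jiang~\cite{J1} improved these bounds to $8$ and $3+2\sqrt2$, and proved lower bounds above $2$ for laminar and graphic matroids. He has since settled the laminar case, where the ratio is $\approx2.317$~\cite{J2}.

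The graphic case has remained open, with the ratio between $3$ and $8$. The lower bound of $3$ needs parallel edges, and the first open problem of~\cite{J1} asks whether simple graphs admit any lower bound above $2$. The algorithms of~\cite{CGKM,PS,J1} all discard the edges outside a random cut, which may seem wasteful. We show that simple graphs can force an algorithm to pay for such a cut, and that a carefully chosen cut handles parallel edges at no further cost.

\subsection{Our Results}

Table~\ref{tab} lists our results. They involve two constants, $5.722<\rho^\circ\le\rho^*<5.819$, which are defined in Section~\ref{sec:poisson}.

\begin{table}[ht]
\centering
\caption{Competitive ratios of non-adaptive algorithms. Earlier bounds are as listed in~\cite{J1}.}
\label{tab}
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{llll}
\toprule
Matroid type & Benchmark & Lower bound & Upper bound\\
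\midrule
graphic & prophet & $3\to5.722$ (Thm.~\ref{thm:lower}) & $8\to5.819$ (Thm.~\ref{thm:upper})\\
simple graphic & prophet & $2\to5.722$ (Thm.~\ref{thm:lower}) & $5.828\to5.819$ (Thm.~\ref{thm:simple})\\
graphic or simple graphic & ex-ante & $\rho^*$ (Thm.~\ref{thm:lower}) & $\rho^*$ (Thm.~\ref{thm:upper})\\
simple, $\max_e\Pr[X_e>0]\to0$ & prophet & $\rho^\circ$ (Thm.~\ref{thm:lower}) & $\rho^\circ$ (Thm.~\ref{thm:simple})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{A lower bound for simple graphs.}
The hard graph has rapidly growing layers, and each vertex has many edges to smaller layers. Almost every vertex must confine its finite thresholds to a single connected component. A large component makes this restriction milder, but the vertices inside it earn almost nothing. A telescoping argument shows that, averaged over the layers, the algorithm does no better than a cut with one fixed bias. This answers the open problem of~\cite{J1}.

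\paragraph{A matching upper bound for all graphs.}
For simple graphs, an independent random cut with the right bias achieves $\rho^*$. Parallel edges enter a cut together, and the resulting fluctuations invalidate that analysis. We therefore sample the cut in blocks, and ask a vertex to serve as an anchor for its neighbors mainly when its own edges are of little use. This achieves $\rho^*$ on every graph. It also gives an optimal non-adaptive online contention resolution scheme for graphic matroids (Corollary~\ref{cor:ocrs}).

Against the prophet on unrestricted instances, a gap of less than $2\%$ remains. Our algorithm for graphs with parallel edges is not claimed to run in polynomial time.

\subsection{Related Work}

\paragraph{Random cuts and hats.}
The random cut is due to~\cite{CGKM}. Jiang~\cite{J1} introduced a biased cut with one single-choice problem per vertex, together with the vertex-by-vertex bound on the prophet that we use in Section~\ref{sec:simple}. Our lower bound uses the mechanism behind hat graphs~\cite{LS,BBSW,J1}: many paths of length two connect their common endpoints. It is also related to the existence of acyclic digraphs in which no directed cut contains much more than a quarter of the arcs~\cite{ABGLS}. Poisson instances are familiar worst cases for fixed thresholds~\cite{CDL,J1,J2}.

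\paragraph{Other online selection models.}
If the algorithm may combine fixed thresholds with a stricter feasibility constraint, then the ratio $2$ is achievable for every matroid~\cite{KP}. Unrestricted online contention resolution schemes (OCRS) with known arrival order also lose only a factor of $2$~\cite{LS}. The non-adaptive OCRS that is optimal for laminar matroids has unbounded ratio on graphic matroids~\cite{J2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphic Matroid Prophet Inequalities}

An instance consists of a loopless graph $G=(V,E)$, possibly with parallel edges, independent nonnegative values $X_e$ with finite means, and an arrival order. The prophet's value $\opt$ is the maximum weight of a forest. A \emph{non-adaptive algorithm} chooses thresholds $T_e$, possibly at random, before any value is seen. Edge $e$ is \emph{active} if $X_e\ge T_e$, and an active edge is accepted unless it closes a cycle with the accepted edges. We write $\alg$ for the accepted value. The thresholds are \emph{order-oblivious} if they do not depend on the arrival order.

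Randomized thresholds, including randomized tie-breaking, are mixtures of deterministic ones, so lower bounds need only consider the latter. An active edge is accepted exactly when the earlier active edges do not connect its endpoints. Hence making edges of value $0$ inactive never decreases $\alg$.

\subsection{The Ex-Ante Relaxation}

Let $P(G)$ be the convex hull of the indicator vectors of forests. The standard ex-ante relaxation is
\[
\exa=\max_{x\in P(G)}\sum_{e\in E}\int_0^\infty\min\{x_e,\Pr[X_e>t]\}\,dt\ \ge\ \E[\opt].
\]
Fix an optimal $x$. For a pair of vertices $uv$, sum over the edges between them to define
\[
x_{uv}=\sum_e x_e\le1,\qquad \Lambda_{uv}(t)=\sum_e\min\{x_e,\Pr[X_e>t]\}\le x_{uv}.
\]
Call $u$ and $v$ \emph{neighbors} if $x_{uv}>0$. A \emph{fractional orientation} assigns shares $y_{uv},y_{vu}\ge0$ to each pair of neighbors so that
\[
y_{uv}+y_{vu}=1,\qquad \sum_v y_{uv}x_{uv}\le1\quad\text{for all }u .
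\]
One exists: write $x$ as an average of rooted forests and assign each edge to its child endpoint. For any fractional orientation,
\begin{equation}\label{eq:exa}
\exa=\sum_u\int_0^\infty\sum_v y_{uv}\Lambda_{uv}(t)\,dt,\qquad \sum_v y_{uv}\Lambda_{uv}\le1 .
\end{equation}

\subsection{A Poisson Single-Choice Problem}\label{sec:poisson}

A \emph{weight function} is a nonincreasing integrable function $\omega:(0,\infty)\to[0,\infty)$ with bounded support. Its \emph{profile} is $\Lambda(t)=|\{s:\omega(s)>t\}|$. Up to null sets, the profiles are exactly the bounded, integrable, nonincreasing functions on $[0,\infty)$.

Suppose that the points $s\in(0,z]$ of a Poisson process of rate $p$ arrive in decreasing order and have values $\omega(s)$. The first arrival has expected value
\[
U_{p,z}(\omega)=\int_0^z\omega(s)\,p\,e^{-p(z-s)}\,ds .
\]

\begin{definition}
Let $\Phi(\omega)=\max\{(1-p)U_{p,z}(\omega):p\in[0,1],\ z\ge0\}$. Taking suprema over weight functions with positive integral, define
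\[
\rho^*=\sup_\omega\frac{\int_0^1\omega(s)\,ds}{\Phi(\omega)},\qquad
\rho^\circ=\sup_\omega\frac{\int_0^\infty\omega(s)e^{-s}\,ds}{\Phi(\omega)} .
\]
\end{definition}

The maximum is attained, since $z$ need not exceed the support of $\omega$. Integrating over level sets gives
\begin{equation}\label{eq:layer}
\int_0^1\omega=\int_0^\infty\min\{\Lambda,1\},\qquad
\int_0^\infty\omega e^{-s}=\int_0^\infty(1-e^{-\Lambda}),\qquad
U_{p,z}(\omega)=e^{-pz}\int_0^\infty\big(e^{p\min\{\Lambda,z\}}-1\big).
\end{equation}

\begin{lemma}\label{lem:constants}
We have $5.722<\rho^\circ\le\rho^*$ and $5.810<\rho^*<5.819$.
\end{lemma}

For a bounded integrable function $\Gamma\ge0$ on $[0,\infty)$, not necessarily monotone, let
\[
H_\Gamma(\theta)=\int_\theta^\infty\big(e^{\Gamma(t)}-1\big)\,dt-\theta .
\]
This function is nonnegative at $0$ and has slope $-e^{\Gamma}\le-1$, so it has a unique root $W(\Gamma)\ge0$. Moreover $H_\Gamma(\theta)=\int_\theta^{W(\Gamma)}e^\Gamma$, as a signed integral. The root is nondecreasing in $\Gamma$, and $|W(\Gamma)-W(\Gamma')|\le\int|e^\Gamma-e^{\Gamma'}|$. The next lemma says that $W$ is the value of the Poisson problem, and that it is also a good threshold for arbitrary independent variables.

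\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(a)] If $\omega$ has profile $\Lambda$, then $W(p\Lambda)=\max_zU_{p,z}(\omega)$.
\item[(b)] Let $Y_1,\dots,Y_n\ge0$ be independent, let $\Gamma(t)\le\sum_i\Pr[Y_i>t]$, and put $T=W(\Gamma)$. Then $\E[\min\{Y_i:Y_i\ge T\}]\ge T$, where the minimum of the empty set is $0$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prelim}.

\section{Lower Bound for Simple Graphs}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is an instance on a simple graph, with $\Pr[X_e>0]\le\eps$ for all $e$, on which every non-adaptive algorithm satisfies $\E[\opt]\ge(\rho^\circ-\eps)\E[\alg]$. There is also such an instance on which every non-adaptive algorithm satisfies $\exa\ge(\rho^*-\eps)\E[\alg]$. In both instances $\E[\opt]>0$.
\end{theorem}

Fix a weight function $\omega$ with profile $\Lambda$ and $\Phi(\omega)=1$. Truncation shows that bounded weight functions suffice in both suprema. So assume that $\omega\le K$ and that $\omega$ is supported on $(0,Z]$, for integers $K,Z\ge1$. Put
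\[
F(p)=\min\{K,1/(1-p)\}.
\]
This function is $K^2$-Lipschitz on $[0,1]$, and $(1-p)F(p)\le1$. By Lemma~\ref{lem:W}(a), $W(p\Lambda)\le F(p)$.

We first describe the edges of a single vertex. Let $1/\eta$ be a large integer and $k=Z/\eta$. There are $k$ \emph{slots}, which arrive in the order $k,k-1,\dots,1$. Slot $\ell$ has value $a_\ell=\omega(\ell\eta)$ and \emph{succeeds} independently with probability $\eta$. For $S\subseteq[k]$, let $\val(S)$ be the expected value of the first successful slot in $S$, and let
\[
\val^+(S)=\max\{\val(S'):|S'\setminus S|\le1\}.
\]

\begin{lemma}\label{lem:slots}
Let $S_p$ contain each slot independently with probability $p$. Then
\[
\delta(\eta):=\sup_{p\in[0,1]}\E\big[(\val^+(S_p)-F(p))^+\big]\to0\quad\text{as }\eta\to0 .
\]
\end{lemma}

\begin{proof}
Write $T=F(p)$ and $N_S(t)=|\{\ell\in S:a_\ell>t\}|$. Fix $S'$ and let $Q=(1-\eta)^{|S'|}$. Values arrive in nondecreasing order, so the first success in $S'$ has value above $t$ with probability $Q((1-\eta)^{-N_{S'}(t)}-1)\le1-Q$. Hence
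\[
\val(S')\le T+Q\Big(\int_T^K\big((1-\eta)^{-N_{S'}(t)}-1\big)\,dt-T\Big).
\]
Since $W(p\Lambda)\le T$, we have $\int_T^K(e^{p\Lambda}-1)\le T$. Therefore
\[
(\val^+(S)-T)^+\le\int_T^K\big((1-\eta)^{-N_S(t)-1}-e^{p\Lambda(t)}\big)^+dt .
\]
The variable $\eta N_{S_p}(t)$ is at most $Z$, has mean at most $p\Lambda(t)$, and has variance at most $\eta Z$. So the right side has expectation $O(\sqrt\eta)$, with a constant depending only on $K$ and $Z$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:lower}}
Fix $\gamma>0$. We choose parameters in the order $L,\ 1/\eta,\ g,\ n_0,n_1,\dots,n_L$, each sufficiently large in terms of $\omega$, $\gamma$ and the preceding ones. Write $n_{<i}=n_0+\dots+n_{i-1}$ and $N=\sum_{i=1}^L\frac1{i+1}$.

\paragraph{Construction.}
The vertex set consists of layers $V_0,\dots,V_L$ with $|V_i|=n_i$. Let $V_{<i}=V_0\cup\dots\cup V_{i-1}$. For $i\ge1$, let $\pi_i$ be the distribution that picks $j\in\{0,\dots,i-1\}$ uniformly and then a uniform vertex of $V_j$. Assign to each $u\in V_i$ a tuple $(u_1,\dots,u_k)\in V_{<i}^k$, so that the tuple of a uniformly random $u\in V_i$ has law exactly $\pi_i^k$. This is possible when $n_i$ is a multiple of $(i\,n_0\cdots n_{i-1})^k$.

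If the entries of its tuple are distinct, then $u$ \emph{owns} the edges $uu_1,\dots,uu_k$. Otherwise it owns none, which happens for at most a $k^2/n_0$ fraction of $V_i$. The graph is simple. The edge $uu_\ell$ has value $a_\ell/((i+1)n_i)$ with probability $\eta$, and $0$ otherwise. The layers take turns in the order $V_L,\dots,V_1$. Within a layer the vertices take turns in any fixed order, and each presents its own edges in slot order.

\paragraph{Prophet value.}
Any choice of at most one owned edge per vertex is a forest, because owned edges lead to lower layers. The prophet can therefore take the best owned edge of every vertex. For the same reason, setting $x_e=\eta$ on the slots $\ell\le1/\eta$ and $x_e=0$ elsewhere gives a point of $P(G)$. By convergence of Riemann sums,
\begin{align*}
\E[\opt]&\ge N\Big(1-\frac{k^2}{n_0}\Big)\sum_{\ell\le k}a_\ell\,\eta(1-\eta)^{\ell-1}\ge N\Big(\int_0^\infty\omega(s)e^{-s}\,ds-\gamma\Big),\\
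\exa&\ge N\Big(1-\frac{k^2}{n_0}\Big)\sum_{\ell\le1/\eta}a_\ell\,\eta\ge N\Big(\int_0^1\omega(s)\,ds-\gamma\Big).
\end{align*}
It remains to show that $\E[\alg]\le(1+\gamma)N$.

\paragraph{Non-adaptive algorithms.}
Deterministic thresholds amount to choosing, for each $u$, a set $S'_u$ of \emph{kept} slots. An edge is active when its slot is kept and succeeds. All components below refer to the forest of accepted edges.

Consider the moment just before the turn of layer $j$, or the end of the process if $j=0$. Let $D_j$ be the set of vertices of $V_j$ whose component at that moment contains more than $g$ vertices of $V_j$. Define the random variables
\[
d_j=|D_j|/n_j,\qquad p_i=(d_0+\dots+d_{i-1})/i .
\]
Fix $i\ge1$, and let $R_i$ be the sum of $a_\ell$ over the accepted edges owned by $V_i$. We split $V_i$ into three types. The type of a vertex is determined before its turn.

\begin{enumerate}
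\item \emph{Vertices of $D_i$.} Contract the components present just before the turn of layer $i$. The accepted edges owned by $D_i$ then form a forest on at most $n_i/g+n_{<i}$ nodes. They contribute at most $K(n_i/g+n_{<i})$ to $R_i$.

\item \emph{Vertices outside $D_i$ whose kept edges lead, at their turn, to at least two components.} With conditional probability at least $\eta^2$, two such edges are both active, and the number of components meeting $V_{<i}$ drops. This number drops at most $n_{<i}$ times. So the expected number of these vertices is at most $n_{<i}/\eta^2$. Each contributes at most $k\eta K=ZK$ in conditional expectation.

\item \emph{All other vertices.} The kept edges of such a vertex $u$ lead to a single component, so only the first active one can be accepted. Its conditional expected contribution is at most $\val(S'_u)$.
\end{enumerate}

We bound the sum of $\val(S'_u)$ over the third type separately for every outcome of the entire process. Fix an outcome, let $D=D_0\cup\dots\cup D_{i-1}$, and let $S_u=\{\ell:u_\ell\in D\}$. Since $\pi_i(D)=p_i$, the set $S_u$ of a uniformly random $u\in V_i$ has the law of $S_{p_i}$.

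Let $C$ be a component at the end of the turn of layer $i$. Components only grow, so $C$ contains at most $g$ vertices of $V_j\setminus D_j$ for each $j<i$. Thus $\pi_i(C\setminus D)\le g/n_0$. It follows that, apart from a $k^2g/n_0$ fraction of $V_i$, no vertex has two tuple entries outside $D$ in the same such component. A vertex of the third type that is not one of these exceptions satisfies $|S'_u\setminus S_u|\le1$. By Lemma~\ref{lem:slots},
\[
\frac1{n_i}\sum_{u\text{ of type }3}\val(S'_u)\le(1-d_i)F(p_i)+\delta(\eta)+\frac{Kk^2g}{n_0}.
\]
Adding the three types and using the choice of parameters gives
\begin{equation}\label{eq:perlayer}
\E[R_i]/n_i\le\E[(1-d_i)F(p_i)]+\gamma/2 .
\end{equation}

\paragraph{Summing over the layers.}
We have $p_{i+1}-p_i=(d_i-p_i)/(i+1)$. Since $F$ is $K^2$-Lipschitz,
\[
\frac{(1-d_i)F(p_i)}{i+1}=\frac{(1-p_i)F(p_i)}{i+1}-(p_{i+1}-p_i)F(p_i)
\le\frac1{i+1}-\int_{p_i}^{p_{i+1}}F+\frac{K^2}{(i+1)^2}.
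\]
The integrals telescope, and their sum is at least $-K$. Together with~\eqref{eq:perlayer}, this yields
\[
\E[\alg]=\sum_{i=1}^L\frac{\E[R_i]}{(i+1)n_i}\le N+K+K^2+\frac{\gamma N}2\le(1+\gamma)N,
\]
where the last step uses that $N\to\infty$ as $L\to\infty$. The theorem follows by taking $\gamma$ small and $\omega$ nearly optimal for $\rho^\circ$ or $\rho^*$, respectively.
\end{proofof}

\section{Matching Upper Bounds}\label{sec:upper}

Both algorithms choose a set $A\subseteq V$ of \emph{anchors}. Each $u\notin A$ places one threshold $T_u$ on all its edges to $A$, and all other edges get threshold $+\infty$. A vertex $u\notin A$ is isolated until its first active edge arrives, so that edge is accepted. Therefore, in every arrival order,
\begin{equation}\label{eq:cut}
\alg\ge\sum_{u\notin A}\min\{X_e:e\text{ joins $u$ to }A,\ X_e\ge T_u\}.
\end{equation}

\subsection{A Simple Algorithm for Simple Graphs}\label{sec:simple}

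\begin{theorem}\label{thm:simple}
On simple graphs there is an order-oblivious non-adaptive algorithm with $\exa\le\rho^*\E[\alg]$. If $\Pr[X_e>0]\le\eps<1$ for all $e$, it also satisfies $\E[\opt]\le\frac{\rho^\circ}{1-\eps}\E[\alg]$.
\end{theorem}

\begin{proof}
Let $\omega_u$ be the weight function with profile $\Lambda_u(t)=\sum_{e\ni u}\Pr[X_e>t]$. Put $\omega=\sum_u\omega_u$, and let $(p,z)$ attain $\Phi(\omega)$. Place each vertex in $A$ independently with probability $p$, and set $T_u=W(p\Lambda_u)$.

Since $G$ is simple, the variables $X_{uv}\one\{v\in A\}$ at a vertex $u$ are independent of each other and of the event $u\notin A$. Their tail probabilities sum to $p\Lambda_u$. By~\eqref{eq:cut}, Lemma~\ref{lem:W} and the linearity of $U_{p,z}$,
\[
\E[\alg]\ge(1-p)\sum_uW(p\Lambda_u)\ge(1-p)\sum_uU_{p,z}(\omega_u)=\Phi(\omega).
\]
By~\eqref{eq:exa} and~\eqref{eq:layer}, $\exa\le\sum_u\int\min\{\Lambda_u,1\}=\int_0^1\omega\le\rho^*\Phi(\omega)$.

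For the second claim, root the optimal forest and charge each edge to its child endpoint. Using $1-r\ge e^{-r/(1-\eps)}$ for $0\le r\le\eps$, we obtain
\[
\E[\opt]\le\sum_u\E\Big[\max_{e\ni u}X_e\Big]\le\sum_u\int\big(1-e^{-\Lambda_u/(1-\eps)}\big)
\le\frac1{1-\eps}\sum_u\int\big(1-e^{-\Lambda_u}\big)\le\frac{\rho^\circ\,\Phi(\omega)}{1-\eps}.\qedhere
\]
\end{proof}

\subsection{Tight Upper Bound for Graphic Matroids}

\begin{theorem}\label{thm:upper}
Every graphic matroid instance has deterministic order-oblivious thresholds with $\E[\opt]\le\exa\le\rho^*\E[\alg]$.
\end{theorem}

We again aim to collect $(1-p)U_{p,z}(\omega_u)$ at each vertex $u$. The difficulty is that $u$ sees the random profile $\sum_{v\in A}\Lambda_{uv}$, and $W$ is not convex. We decide the vertices in blocks and use four lemmas, all proved in Appendix~\ref{app:upper}.

The first lemma deals with neighbors decided before $u$. If the probability that $u$ stays outside $A$ may depend on their decisions, then their fluctuations cost nothing, whatever their correlations.

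\begin{lemma}\label{lem:respond}
On a finite probability space, let $\Gamma\ge0$ be a random bounded integrable function, and let $m$ be a random variable with $\Gamma(t)\le m$ for all $t$. Suppose that $\bar\Gamma=\E[\Gamma]$ is bounded by a constant $\mu$. Then there is a random variable $\sigma$ with
\[
\E[\sigma]=1,\qquad e^{-\mu}\le\sigma\le1+(m-\mu)^+,\qquad
\E[\sigma W(\Gamma)]\ge e^{-\mu}\int_0^\infty\big(e^{\bar\Gamma}-1\big).
\]
\end{lemma}

The second lemma deals with the other neighbors. It replaces a bundle of edges that is present with probability $q$ by a deterministic fraction $\zeta$ of that bundle. For $x\in(0,1]$, define
\[
\psi_x(\zeta)=1-(1-\zeta)e^{-\zeta x},\qquad \beta(x)=\frac1{1+0.7x}\ge\frac{10}{17}.
\]
The function $\psi_x$ is an increasing concave bijection of $[0,1]$, with $\psi_x'\le2$.

\begin{lemma}\label{lem:emulate}
Let $\Lambda_0$ and $\Lambda$ be profiles with $\Lambda\le x$. If $\psi_x(\zeta)\le q\le1$, then
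\[
q\,W(\Lambda_0+\Lambda)+(1-q)\,W(\Lambda_0)\ge W(\Lambda_0+\zeta\Lambda).
\]
\end{lemma}

This replacement is lossy, so a vertex should need only a limited share of a bundle whose other endpoint is undecided. The third lemma arranges this, and the fourth shows that the limited shares are affordable.

\begin{lemma}\label{lem:blocks}
There are a fractional orientation $y$ and an ordered partition of $V$ into blocks such that, for all neighbors $u,v$, we have $y_{uv}\le\beta(x_{uv})$ if they lie in the same block, and $y_{uv}\ge\beta(x_{uv})$ if $u$ lies in a later block than $v$.
\end{lemma}

\begin{lemma}\label{lem:numeric}
Let $x,z\in(0,1]$, let $0.38\le p\le\frac12$ with $pz\ge\frac{1-2p}{1-p}$, and write $\beta=\beta(x)$. Then:
\begin{enumerate}
\item[(a)] $\psi_x(p\beta)\le p$;
\item[(b)] $\psi_x(\beta)\ge1-(1-p)e^{-pz}$;
\item[(c)] if $\beta\le y\le1$ and $m\le\min\{z,1-xy\}$, then $\psi_x(p(1-y))\le1-(1-p)\big(1+(m-pz)^+\big)$.
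\end{enumerate}
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:upper}}
Assume $\exa>0$, and take the orientation and blocks of Lemma~\ref{lem:blocks}. Let $\omega_u$ be the weight function with profile $\Lambda_u=\sum_vy_{uv}\Lambda_{uv}\le1$, and put $\omega=\sum_u\omega_u$. By~\eqref{eq:exa} and~\eqref{eq:layer}, $\omega$ is supported on $(0,1]$ and $\int_0^1\omega=\exa$.

\paragraph{Choice of parameters.}
Let $(p,z)$ attain $\Phi(\omega)$, so that $0<p<1$ and $0<z\le1$. Differentiating $\log((1-p)U_{p,z}(\omega))$ in $p$ gives
\[
\frac{1-2p}{p(1-p)}=\frac{\int_0^z(z-s)\,\omega(s)e^{ps}\,ds}{\int_0^z\omega(s)e^{ps}\,ds}\in[0,z].
\]
Hence $p\le\frac12$ and $pz\ge\frac{1-2p}{1-p}$. As $z\le1$, we also get $p\ge\frac{3-\sqrt5}2>0.38$. So Lemma~\ref{lem:numeric} applies.

We will construct a random set $A$ such that, for every vertex $u$,
\begin{equation}\label{eq:goal}
\E\Big[\one\{u\notin A\}\,W\Big(\sum_{v\in A}\Lambda_{uv}\Big)\Big]\ge(1-p)\,U_{p,z}(\omega_u).
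\end{equation}
This suffices. Indeed, summing over $u$ shows that some fixed $A$ has $\sum_{u\notin A}W(\sum_{v\in A}\Lambda_{uv})\ge\Phi(\omega)$. With $T_u=W(\sum_{v\in A}\Lambda_{uv})$, inequality~\eqref{eq:cut} and Lemma~\ref{lem:W}(b) give $\E[\alg]\ge\Phi(\omega)\ge\exa/\rho^*$.

\paragraph{Sampling one block.}
Suppose that the rules for the earlier blocks have been fixed. The \emph{history} $h$ records which vertices of those blocks lie in $A$. It ranges over a finite probability space. Given $h$, each vertex $u$ of the current block independently stays outside $A$ with some probability $b_u(h)$.

Let $m_u(h)$ be the minimum of $z$ and the numbers $1-x_{uv}y_{uv}$, where $v$ ranges over the neighbors of $u$ that lie in earlier blocks and outside $A$. Call the function $b_u$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\E[b_u]=1-p,\qquad (1-p)e^{-pz}\le b_u(h)\le(1-p)\big(1+(m_u(h)-pz)^+\big).
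\end{equation}
The upper bound is at most $1$, since $m_u-pz\le1-pz\le p/(1-p)$. The admissible functions form a compact convex set that contains the constant $1-p$. We use admissible functions in every block, so every vertex lies in $A$ with probability $p$.

Given admissible functions for the current block, define for each of its vertices $u$ and each neighbor $v$ of $u$, with $\psi=\psi_{x_{uv}}$,
\[
\zeta_{uv}(h)=\begin{cases}
y_{uv}\,\one\{v\in A\}&\text{if $v$ is in an earlier block,}\\[2pt]
p\,y_{uv}\,\dfrac{\psi^{-1}(1-b_v(h))}{\E[\psi^{-1}(1-b_v)]}&\text{if $v$ is in the same block,}\\[8pt]
p\,y_{uv}&\text{if $v$ is in a later block.}
\end{cases}
\]
In every case $\E[\zeta_{uv}]=p\,y_{uv}$. In the middle case, write $\beta=\beta(x_{uv})$. By convexity of $\psi^{-1}$ and Lemma~\ref{lem:numeric}(a), the denominator is at least $\psi^{-1}(p)\ge p\beta$. Thus $\zeta_{uv}\le(y_{uv}/\beta)\,\psi^{-1}(1-b_v)$. Lemma~\ref{lem:blocks} gives $y_{uv}\le\beta$, while~\eqref{eq:adm} and Lemma~\ref{lem:numeric}(b) give $\psi^{-1}(1-b_v)\le\beta$. Consequently
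\begin{equation}\label{eq:same}
\psi(\zeta_{uv})\le1-b_v\qquad\text{and}\qquad\zeta_{uv}\le y_{uv}.
\end{equation}
The bound $\zeta_{uv}\le y_{uv}$ is immediate in the other two cases. Now set
\[
\Gamma_u(t)=\min\Big\{1,\frac z{\Lambda_u(t)}\Big\}\sum_v\zeta_{uv}(h)\Lambda_{uv}(t),
\]
with value $0$ when $\Lambda_u(t)=0$. Then $\E[\Gamma_u]=p\min\{\Lambda_u,z\}\le pz$ and $\Gamma_u\le z$. If an earlier neighbor $v$ lies outside $A$, then also $\Gamma_u\le\sum_{v'\ne v}y_{uv'}x_{uv'}\le1-x_{uv}y_{uv}$. Hence $\Gamma_u\le m_u$.

Consider the game in which each vertex $u$ of the block chooses an admissible $b_u$ and receives $\E[b_uW(\Gamma_u)]$. The payoffs are continuous. Since $\Gamma_u$ does not involve $b_u$, each payoff is linear in the player's own strategy. A game with finitely many players, nonempty compact convex Euclidean strategy sets, and continuous payoffs that are concave in the player's own strategy has a pure Nash equilibrium~\cite{Deb}. We use such an equilibrium as the rule for this block.

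Apply Lemma~\ref{lem:respond} to $\Gamma_u$ with $m=m_u$ and $\mu=pz$. The function $(1-p)\sigma$ is admissible, so the equilibrium condition and~\eqref{eq:layer} give
\begin{equation}\label{eq:nash}
\E[b_uW(\Gamma_u)]\ge(1-p)\,U_{p,z}(\omega_u).
\end{equation}

\paragraph{The undecided neighbors.}
Once all blocks have their rules, fix $u$. Condition on the history $h$ preceding its block and on the event $u\notin A$. The neighbors $v$ in the same block then lie in $A$ independently, with probabilities at least $\psi_{x_{uv}}(\zeta_{uv})$ by~\eqref{eq:same}.

Next let $v$ be a neighbor in a later block. Then $y_{vu}\ge\beta(x_{uv})$. Since $u\notin A$, we have $m_v\le\min\{z,1-x_{uv}y_{vu}\}$ whatever happens before the block of $v$. By~\eqref{eq:adm} and Lemma~\ref{lem:numeric}(c),
\[
1-b_v\ge\psi_{x_{uv}}(p(1-y_{vu}))=\psi_{x_{uv}}(\zeta_{uv}).
\]

For every neighbor $v$ in the same or a later block, flip an auxiliary coin that retains the event $v\in A$ with probability $\psi_{x_{uv}}(\zeta_{uv})/(1-b_v)$, reading $0/0$ as $0$. The resulting indicator $\xi_v\le\one\{v\in A\}$ has mean $\psi_{x_{uv}}(\zeta_{uv})$ conditionally on all preceding blocks and their coins. This mean depends only on $h$, and the indicators within a block are conditionally independent. So the $\xi_v$ are independent under our conditioning. Applying Lemma~\ref{lem:emulate} to them one at a time, and using the monotonicity of $W$, we get
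\[
\E\Big[W\Big(\sum_{v\in A}\Lambda_{uv}\Big)\,\Big|\,h,\ u\notin A\Big]\ge W\Big(\sum_v\zeta_{uv}(h)\Lambda_{uv}\Big)\ge W(\Gamma_u).
\]
Multiplying by $b_u(h)$, averaging over $h$ and applying~\eqref{eq:nash} proves~\eqref{eq:goal}.
\end{proofof}

\begin{corollary}\label{cor:ocrs}
Fix a graph, an arrival order and $x\in P(G)$, and let each edge $e$ be present independently with probability $x_e$. There is a random set $S\subseteq E$, independent of which edges are present, such that greedily building a forest from the present edges of $S$ selects every edge $e$ with probability at least $x_e/\rho^*$. The constant $\rho^*$ is best possible, even for simple graphs.
\end{corollary}

\begin{proof}
Given weights $w\ge0$, apply Theorem~\ref{thm:upper} to $X_e=w_e\one\{e\text{ is present}\}$. This yields a set $S$ on which greedy collects expected weight at least $\sum_ew_ex_e/\rho^*$. The minimax theorem gives the required distribution. Conversely, given a scheme with constant $\rho$, take an optimal ex-ante solution $x$ and declare $e$ present when $X_e$ lies in its top $x_e$-quantile. This is a non-adaptive algorithm with $\E[\alg]\ge\exa/\rho$, so $\rho\ge\rho^*$ by Theorem~\ref{thm:lower}.
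\end{proof}

\section{Conclusion and Open Problems}

Against the ex-ante relaxation, the cost of non-adaptivity for graphic matroids is exactly $\rho^*$, with or without parallel edges. Against the prophet it lies in $[\rho^\circ,\rho^*]\subset(5.722,5.819)$. Two questions remain.
\begin{enumerate}
\item What is the exact ratio against the prophet? By Theorem~\ref{thm:simple}, any improvement on $\rho^\circ$ must use parallel edges or edges that are nonzero with non-negligible probability.
\item Can the ratio $\rho^*$ be achieved in polynomial time when there are parallel edges? Our proof solves games over exponentially many histories.
\end{enumerate}

\appendix

\section{Deferred Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proofof}{Lemma~\ref{lem:constants}}
Since $1-e^{-\Lambda}\le\min\{\Lambda,1\}$, the identities~\eqref{eq:layer} give $\rho^\circ\le\rho^*$.

\paragraph{Lower bounds.}
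For small $\delta>0$, take
\[
\omega_\delta(s)=\frac4\delta\,\one\{s\le\delta\}+\frac{s+4}{s+2}\,\one\{s\le1/\delta\}.
\]
We claim that $\Phi(\omega_\delta)\le e^\delta$. Letting $\delta\to0$ then gives
\[
\rho^*\ge5+2\ln\tfrac32=5.8109\ldots,\qquad
\rho^\circ\ge5+2\int_0^\infty\frac{e^{-s}}{s+2}\,ds=5.7226\ldots.
\]
The level sets of $(s+4)/(s+2)$ have measure $\Lambda(t)=2(2-t)^+/(t-1)$ for $t>1$, and $\Lambda(t)=\infty$ for $t\le1$. Fix $0<p<1$ and put $T=1/(1-p)$. Applying~\eqref{eq:layer} to the second term of $\omega_\delta$ and splitting the integral at $T$, we get
\[
U_{p,z}(\omega_\delta)\le e^\delta e^{-pz}\Big(4p+T(e^{pz}-1)+\int_T^\infty(e^{p\Lambda}-1)\Big).
\]
It therefore suffices to prove
\begin{equation}\label{eq:cert}
4p+\int_T^\infty(e^{p\Lambda}-1)\le T .
\end{equation}
For $p\ge\frac12$ the integral vanishes, and~\eqref{eq:cert} says that $4p(1-p)\le1$. For $p<\frac12$, put $a=1-2p$. Then~\eqref{eq:cert} says that $\int_T^2e^{p\Lambda}\le2a$. Substituting $r=p\Lambda(t)-a$, that is, $t=1+(1-a)/(1+r)$, turns this into
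\[
\int_{-a}^a\frac{e^r}{(1+r)^2}\,dr\le\frac{2ae^{-a}}{1-a}.
\]
Both sides vanish at $a=0$. The derivative of the right side minus that of the left side is
\[
\frac{e^{-a}(1-2a+2a^2)}{(1-a)^2}-\frac{e^a}{(1+a)^2}.
\]
This is nonnegative because $e^{2a}\le\frac{1+a}{1-a}$ and $(1+a)(1-2a+2a^2)=1-a+2a^3\ge1-a$.

\paragraph{Upper bound.}
Suppose that $\Phi(\omega)=1$, so that $\int_0^z\omega(s)e^{-p(z-s)}ds\le\frac1{p(1-p)}$ for all $p\in(0,1)$ and all $z$. Let $p_1=\frac25$, $p_2=\frac9{20}$, and $\kappa(z)=p_2-(p_2-p_1)e^{-p_1(1-z)}>0$ for $z\in[0,1]$. Direct integration shows that
\[
e^{-p_1(1-s)}+\int_s^1\kappa(z)e^{-p_2(z-s)}\,dz=1\qquad(0\le s\le1).
\]
Multiplying by $\omega(s)$ and integrating over $s$ gives
\[
\int_0^1\omega\le\frac1{p_1(1-p_1)}+\frac{\int_0^1\kappa}{p_2(1-p_2)}
=\frac{25}6+\frac{400}{99}\Big(\frac9{20}-\frac{1-e^{-2/5}}8\Big)=5.8183\ldots.\qedhere
\]
\end{proofof}

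\begin{proofof}{Lemma~\ref{lem:W}}
(a) Let $\Gamma=p\min\{\Lambda,z\}$. By~\eqref{eq:layer}, $H_\Gamma(\theta)\ge H_\Gamma(0)-\theta e^{pz}=e^{pz}(U_{p,z}(\omega)-\theta)$. Hence $U_{p,z}(\omega)\le W(\Gamma)\le W(p\Lambda)$. Conversely, for $T=W(p\Lambda)$ and $z=\Lambda(T)$, we have $U_{p,z}(\omega)=e^{-pz}(T(e^{pz}-1)+T)=T$.

(b) Let $q_i=\Pr[Y_i<T]$, $Q=\prod_iq_i$ and $r_i(t)=\Pr[Y_i>t]$. The claim is clear if $Q=0$. Otherwise, the expected minimum equals
\[
T(1-Q)+Q\int_T^\infty\Big(\prod_i\Big(1+\frac{r_i(t)}{q_i}\Big)-1\Big)dt .
\]
For $t\ge T$ we have $q_i\le1-r_i(t)$, so $1+r_i(t)/q_i\ge1/(1-r_i(t))\ge e^{r_i(t)}$. The integral is therefore at least $\int_T^\infty(e^\Gamma-1)=T$.
\end{proofof}

\section{Deferred Proofs from Section~\ref{sec:upper}}\label{app:upper}

\begin{proofof}{Lemma~\ref{lem:respond}}
Write $W=W(\Gamma)$. The prescribed lower bound on $\sigma$ is at most $1$, and the upper bound is at least $1$. So we can choose a constant $\theta\ge0$ and a variable $\sigma$ between the bounds such that $\E[\sigma]=1$, $\sigma$ equals its upper bound when $W>\theta$, and $\sigma$ equals its lower bound when $W<\theta$. Define
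\[
J=\int_\theta^\infty\Big(e^{\bar\Gamma}\big(1+\Gamma-\bar\Gamma\big)-1\Big)dt-\theta .
\]
Since $\bar\Gamma\le\mu$, we have $\E[J]=H_{\bar\Gamma}(\theta)\ge H_{\bar\Gamma}(0)-\theta e^\mu$. We claim that $J\le e^\mu\sigma(W-\theta)$ in every outcome. Taking expectations then gives $\E[\sigma W]\ge e^{-\mu}H_{\bar\Gamma}(0)$, as required.

By convexity, $e^{\bar\Gamma}(1+\Gamma-\bar\Gamma)\le e^\Gamma$. If $W\le\theta$, this gives
\[
J\le H_\Gamma(\theta)=-\int_W^\theta e^\Gamma\le W-\theta=e^\mu\sigma(W-\theta).
\]
If $W>\theta$, use the same inequality only on $(W,\infty)$, where $e^\Gamma-1$ has integral $W$. Then
\[
J\le\int_\theta^We^{\bar\Gamma}\big(1+\Gamma-\bar\Gamma\big)\le(W-\theta)\max_{0\le\lambda\le\mu}e^\lambda(1+m-\lambda).
\]
The maximum is attained at $\lambda=\min\{m,\mu\}$, and is at most $e^\mu(1+(m-\mu)^+)=e^\mu\sigma$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:emulate}}
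The case $\zeta=1$ is trivial, so let $\zeta<1$. Let $w_0\le w\le w_1$ be the values of $W$ at $\Lambda_0$, $\Lambda_0+\zeta\Lambda$ and $\Lambda_0+\Lambda$. Subtracting the corresponding functions $H$, first at $w$ and then at $w_1$, gives
\[
\int_{w_0}^we^{\Lambda_0}=\int_w^\infty e^{\Lambda_0}\big(e^{\zeta\Lambda}-1\big),\qquad
\int_w^{w_1}e^{\Lambda_0+\zeta\Lambda}=\int_{w_1}^\infty e^{\Lambda_0}\big(e^\Lambda-e^{\zeta\Lambda}\big).
\]
By convexity, $e^{\zeta\Lambda}-1\le\frac\zeta{1-\zeta}(e^\Lambda-e^{\zeta\Lambda})$. Use this on $(w_1,\infty)$ in the first identity, and then substitute the second. Since $\Lambda_0$ is nonincreasing and $\Lambda\le x$,
\[
(w-w_0)e^{\Lambda_0(w)}\le\int_w^{w_1}e^{\Lambda_0}\Big(\frac{e^{\zeta\Lambda}}{1-\zeta}-1\Big)
\le(w_1-w)\,e^{\Lambda_0(w)}\frac{\psi_x(\zeta)}{1-\psi_x(\zeta)}.
\]
This is the claim for $q=\psi_x(\zeta)$. It extends to larger $q$ because $w_1\ge w_0$.
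\end{proofof}

\begin{proofof}{Lemma~\ref{lem:blocks}}
Write $\beta_{uv}=\beta(x_{uv})\in(\frac12,1)$. Choose a fractional orientation that minimizes
\[
\sum_{(u,v)}x_{uv}(y_{uv}-\beta_{uv})^+,
\]
where the sum is over ordered pairs of neighbors. Draw an arc $u\to v$ if $y_{vu}<\beta_{uv}$, and call it \emph{heavy} if $y_{uv}>\beta_{uv}$.

No heavy arc lies on a directed cycle. Indeed, the reverse of a heavy arc is absent, so a simple cycle through it would have length at least three. For each arc $u\to v$ of the cycle, decrease $x_{uv}y_{uv}$ and increase $x_{uv}y_{vu}$ by the same small amount, common to all the arcs. Every sum $\sum_vy_{uv}x_{uv}$ is unchanged, and all shares remain nonnegative. No term of the objective increases, and the term of the heavy arc decreases. This contradicts minimality.

Take the strongly connected components as blocks, ordered so that arcs between blocks go from later to earlier. Within a block no arc is heavy, so $y_{uv}\le\beta_{uv}$. If $u$ is in a later block than $v$, then $v\to u$ is not an arc, so $y_{uv}\ge\beta_{uv}$.
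\end{proofof}

\begin{proofof}{Lemma~\ref{lem:numeric}}
Put $a=x\beta\le\frac{10}{17}$, so that $1-\beta=0.7a$. The inequality $e^{-t}\ge\frac{2-t}{2+t}$ for $t\ge0$ gives
\begin{equation}\label{eq:pade}
\psi_x(\zeta)\le\zeta\,\frac{2+2x-\zeta x}{2+\zeta x}.
\end{equation}

(a) For $\zeta=p\beta$, the right side of~\eqref{eq:pade} is at most $p$ exactly when $p(1+\beta)\ge0.6$. This holds because $0.38\cdot\frac{27}{17}>0.6$.

(b) We have $1-\psi_x(\beta)=0.7ae^{-a}\le0.7/e<\frac12e^{-1/2}\le(1-p)e^{-pz}$.

(c) Let $R=p-(1-p)(m-pz)^+$ be the right side, and let $f(r)=\psi_x(0.7ra)$. Since $1-y\le1-\beta$, it suffices to prove $f(p)\le R$. If $m\le pz$, this follows from (a) and $1-\beta\le\beta$. So let $m>pz$, and note that $m\le1-a$. Using first $pz\ge\frac{1-2p}{1-p}$ and then $z\ge m$, we obtain
\begin{equation}\label{eq:two}
R\ge(1-p)a\qquad\text{and}\qquad R\ge p-(1-p)^2(1-a).
\end{equation}

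We claim that $f(0.45)\le0.55a$. By~\eqref{eq:pade} with $\zeta=0.315a$, it is enough to have $0.63x-0.47\le0.865\,\zeta x$. Now $0.865\,\zeta x\ge0.865\cdot0.315\cdot\frac{10}{17}x^2\ge0.16x^2$. Also $0.63x-0.16x^2$ increases on $[0,1]$ to the value $0.47$. This proves the claim.

If $p\le0.45$, then $f(p)\le0.55a\le(1-p)a\le R$. If $p>0.45$, then $f'\le1.4a<1$ gives
\[
f(p)\le0.55a+p-0.45\le p-0.3025(1-a)\le R .
\]
The middle inequality is $0.2475a\le0.1475$, which holds as $a\le\frac{10}{17}$. The last one follows from~\eqref{eq:two}.
\end{proofof}

\end{document}
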